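\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title{Strong, weak and generalized maximum a posteriori estimators\\ for Besov priors with white noise data}
\author{Claude}
\date{Autonomous unpublished manuscript}

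\begin{document}
\maketitle

\begin{abstract}
We study maximum a posteriori (MAP) estimation under a $B^s_1$-Besov prior when the unknown is observed through a linear operator $A$ in Gaussian white noise, possibly together with finitely many nonlinear measurements. For finite-dimensional data, Agapiou, Burger, Dashti and Helin identified both the weak and the strong MAP estimates with the minimizers of a Tikhonov functional. We determine when this remains true for infinite-dimensional data, including cases where the posterior is singular to the prior.

Let $q_j$ be the squared Hilbert--Schmidt norm of $A$ on the $j$th dyadic block of wavelets, normalized by the prior. Almost surely, the minimizers are the generalized MAP estimates. They are weak MAP estimates if and only if $(q_j)$ is bounded, and strong MAP estimates if and only if $q_j\to0$. When one of these conditions fails, no estimate of the corresponding type exists. The operator need not be diagonal, and our only assumption on it is a logarithmic smoothing condition that is optimal in its scale.
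\end{abstract}

\section{Introduction}

We wish to reconstruct a function $u$ on the torus $\T^d$ from data
\begin{equation}\label{eq:model}
y=Au+\xi ,
\end{equation}
where $A$ is linear and $\xi$ is Gaussian white noise on a separable Hilbert space $Y$. The unknown is given the $B^s_1$-Besov prior $\lambda$ of Lassas, Saksman and Siltanen \cite{LSS}, under which the wavelet coefficients are independent Laplace variables. The point estimate usually computed in this model is a minimizer of
\begin{equation}\label{eq:I0}
I_0(u)=\tfrac12|Au|^2-\la y,Au\ra+\|u\|_{B^s_1}.
\end{equation}
For denoising this is wavelet soft thresholding \cite{CDLL}. The minimizer is commonly called the MAP estimator; see \cite{DFG,KT} for recent examples. We ask whether it is a mode of the posterior, in the sense that small balls around it carry the most mass.

\subsection{Earlier work and the need for infinite-dimensional data}

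Strong modes were introduced by Dashti, Law, Stuart and Voss \cite{DLSV}, weak modes by Helin and Burger \cite{HB}, and generalized modes by Clason, Helin, Kretschmann and Piiroinen \cite{CHKP}. Specially constructed measures show that these notions differ \cite{LS,AKLS1,KLS}. For Gaussian priors and continuous potentials obeying a lower bound they coincide, by work of Kretschmann \cite{Kr}, Klebanov and Wacker \cite{KW} and Lambley \cite{La}. The results of \cite{Kr,La} admit white noise data as long as the potential is continuous. Angular central Gaussian priors have recently been treated in \cite{LST}.

Our starting point is the theorem of Agapiou, Burger, Dashti and Helin \cite[theorems 4.3 and 4.5]{ABDH}. It concerns the prior $\lambda$, finite-dimensional data, and a forward map that is locally Lipschitz on $B^t_1$ for some $t<s-d$. Its conclusion is that weak and strong MAP estimates both coincide with the Tikhonov minimizers. Onsager--Machlup functionals and weak modes for further product priors were obtained in \cite{AKLS1,AKLS2}.

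All these results transfer small ball estimates from the prior to the posterior through a continuous density. Model \eqref{eq:model}, which describes measurements of unlimited resolution, often has no such density. If $A$ smooths by exactly $a$ derivatives, then \eqref{eq:I0} has minimizers for $a+s>d/2$, whereas continuity of its data term on $B^t_1$ requires $a+s>3d/2$. Denoising on the circle and planar X-ray tomography, with the edge-preserving choice $s=1$, both lie in the gap.

\subsection{Review of the main results}

Theorem \ref{t:main} closes this gap. For operators of order $-a$ it gives the following answer to the question of whether the minimizers are MAP estimates.
\begin{center}
\begin{tabular}{l|ccc}
 & generalized & weak & strong\\ \hline
$a+s>d$ & yes & yes & yes\\
$a+s=d$ & yes & yes & none exists\\
$d/2<a+s<d$ & yes & none exists & none exists
\end{tabular}
\end{center}
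Here a weak mode is compared with every point of the space. The middle row contains soft thresholding on the circle with $s=1$. Thus weak and strong modes, whose relation was asked about in \cite{HB,ABDH}, already differ for a standard log-concave posterior.

The theorem covers balls in every space $B^t_p$ with $1\le p<\infty$ and $t<s-d$. It also allows an additional nonlinear potential, which need only be bounded below and continuous in a H\"older--Zygmund norm. The case $A=0$ therefore contains the theorem of \cite{ABDH}.

The mechanism can be described informally. A small ball fixes the coarse coefficients and leaves the very fine ones free. At the intermediate frequencies the noise skews the posterior, so mass can be gained by moving the centre slightly. The gain is governed by $q_j$, and it occurs at ever higher frequencies as the radius shrinks. No fixed centre can collect it.

As is customary in small deviation theory (see e.g.\ \cite{Li}), the proof replaces balls by exponential weights. The conditional means at the best centre are then odd Lipschitz functions of the data, and hence concentrate. To separate low and high frequencies we use a Gaussian linearization of the interaction, in the manner of Bauerschmidt and Bodineau \cite{BB}. Log-concavity and a Tauberian argument of Karamata type bring us back to balls.

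\subsection{Notation}

We write $|\cdot|$ for Euclidean norms and the norm of $Y$, and $|\cdot|_1$, $|\cdot|_\infty$ for the usual sequence norms. We set $\Lambda_j=\{\ell:2^j\le\ell<2^{j+1}\}$ and $|v|_{\Lambda_j}^2=\sum_{\ell\in\Lambda_j}v_\ell^2$. The projection onto the first $n$ coefficients is $P_n$, and $\ell\vee n=\max\{\ell,n\}$.

\subsection{Organization of the paper}

Section \ref{s:modes} recalls the notions of mode. Section \ref{s:prior} defines the prior, the posterior and the Tikhonov functional. The main results are stated in section \ref{s:main}, and section \ref{s:proofs} contains the proofs.

\section{Modes of measures on Banach spaces}\label{s:modes}

Let $\mu$ be a Borel probability measure with full support on a separable Banach space $X$, and let $B_\delta(z)$ be the open ball of radius $\delta$ around $z$. Put
\begin{equation}\label{eq:J}
J_\delta(z)=\log\frac{\sup_{x\in X}\mu(B_\delta(x))}{\mu(B_\delta(z))}.
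\end{equation}

\begin{definition}
A point $\hat u\in X$ is
\begin{itemize}
\item[(1)] a \emph{strong mode} if $J_\delta(\hat u)\to0$ as $\delta\to0$;
\item[(2)] a \emph{weak mode} if $\limsup_{\delta\to0}\mu(B_\delta(z))/\mu(B_\delta(\hat u))\le1$ for every $z\in X$;
\item[(3)] a \emph{generalized mode} if for every sequence $\delta_i\to0$ there are $z_i\to\hat u$ with $J_{\delta_i}(z_i)\to0$.
\end{itemize}
Modes of a posterior are called MAP estimates of the corresponding type.
\end{definition}

A strong mode is both weak and generalized. Condition (2) is the global form used in \cite{AKLS1,Kr,La}. In \cite{HB,ABDH} it is imposed only for $z\in\hat u+E$, where $E$ is a dense subspace, and we then speak of an \emph{$E$-weak mode}. A functional $I$ is an \emph{Onsager--Machlup functional} on $F\subset X$ if
\[
\mu(B_\delta(z_1))/\mu(B_\delta(z_2))\to e^{I(z_2)-I(z_1)}\qquad\text{for all }z_1,z_2\in F.
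\]

\section{Besov priors and white noise data}\label{s:prior}

\subsection{The prior and the forward operator}

Let $(\psi_\ell)_{\ell\ge1}$ be a sufficiently regular orthonormal wavelet basis of $L^2(\T^d)$. As in \cite{LSS,ABDH}, the Besov norms are defined by $\|\sum c_\ell\psi_\ell\|_{B^t_p}^p=\sum\ell^{p(t/d+1/2)-1}|c_\ell|^p$. We expand
\[
u=\sum_\ell u_\ell e_\ell,\qquad e_\ell=\ell^{1/2-s/d}\psi_\ell,
\]
and identify $u$ with the sequence $(u_\ell)$. Under the prior $\lambda$ the $u_\ell$ are independent with density $\frac12e^{-|x|}$, and $\|u\|_{B^s_1}=|u|_1$. The measure $\lambda$ is log-concave, and for $v\in B^s_1$ the measure $\lambda(\cdot+v)$ has density $\exp\sum_\ell(|u_\ell|-|u_\ell+v_\ell|)$ with respect to $\lambda$ \cite[lemmas 3.4 and 3.5]{ABDH}.

Fix $1\le p<\infty$ and $t<\sigma<s-d$. Balls are taken in $X=B^t_p$, and we also use $Z=B^\sigma_\infty$. In our coordinates,
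\[
S(u):=\|u\|_X^p=\sum_\ell\ell^{-\gamma}|u_\ell|^p,\qquad \|u\|_Z=\sup_\ell\ell^{-\beta}|u_\ell|,
\]
where $\gamma=1+p(s-d-t)/d>1$ and $\beta=(s-d-\sigma)/d>0$. The embeddings $B^s_1\subset Z\subset X$ are continuous and $\lambda(Z)=1$.

\begin{assumption}\label{a:A}
There is a positive non-increasing sequence $(\omega_\ell)$ with $\omega_\ell^2\log\ell\to0$ such that
\[
|Au|^2\le\sum_\ell\omega_\ell^2u_\ell^2\qquad\text{for all square summable }(u_\ell).
\]
\end{assumption}

This holds, for instance, if $A$ is bounded on a Sobolev space of any order below $s-d/2$. The quantities that decide the existence of modes are
\begin{equation}\label{eq:q}
q_j=\sum_{\ell\in\Lambda_j}|Ae_\ell|^2=\sum_{\ell\in\Lambda_j}\ell^{1-2s/d}|A\psi_\ell|^2 .
\end{equation}

\subsection{The posterior and the Tikhonov functional}

After choosing an orthonormal basis, we may take $Y=\ell^2$. Then \eqref{eq:model} means $y_i=\sum_\ell(Ae_\ell)_iu_\ell+\xi_i$, with independent standard normal $\xi_i$. These series converge almost surely. The posterior $\mu^y$ is the regular conditional distribution of $u$ given $y=(y_i)$. Throughout, ``almost every $y$'' refers to the law of $y$ when $u\sim\lambda$, so the choice of version is immaterial.

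Let $\Psi:Z\to\R$ be continuous and bounded below. We study the probability measure
\begin{equation}\label{eq:mu}
\mu(du)\propto e^{-\Psi(u)}\mu^y(du).
\end{equation}
The choice $\Psi=0$ gives $\mu^y$. The choice $\Psi=\frac12|\Sigma^{-1/2}(y'-\mathcal G(\cdot))|^2$ gives the posterior after a further measurement $y'\sim N(\mathcal G(u),\Sigma)$, for any continuous $\mathcal G:Z\to\R^J$.

The series $b_\ell=\sum_i(Ae_\ell)_iy_i$ converge in $L^2$. On $B^s_1$ define
\[
\Phi(v)=\tfrac12|Av|^2-\sum_\ell b_\ell v_\ell,\qquad I_0(v)=\Phi(v)+|v|_1,\qquad I=I_0+\Psi .
\]

\begin{lemma}\label{l:basic}
Under assumption \ref{a:A}, for almost every $y$, the measure $\mu^y$ is log-concave with full support in $X$, we have $b_\ell\to0$ and $I_0(v)\ge\frac12|v|_1-C(y)$, and $I$ attains its minimum for every $\Psi$ as above.
\end{lemma}

The condition on the weights cannot be relaxed, since the minimizers then disappear.

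\begin{proposition}\label{p:sharp}
Let $(\omega_\ell)$ be positive and non-increasing with $\limsup\omega_\ell^2\log\ell>0$, and let $Au=(\kappa\omega_\ell u_\ell)_\ell$. If $\kappa$ is large enough, then $I_0$ is almost surely unbounded below on the finitely supported sequences.
\end{proposition}

\section{Main results}\label{s:main}

\subsection{Identification of MAP estimates}

\begin{theorem}\label{t:main}
Let assumption \ref{a:A} hold. For almost every $y$ and every continuous $\Psi:Z\to\R$ that is bounded below, the measure \eqref{eq:mu} on $X=B^t_p$ has the following properties.
\begin{itemize}
\item[a)] $I$ is its Onsager--Machlup functional on $B^s_1$, and the generalized MAP estimates are exactly the minimizers of $I$.
\item[b)] A weak MAP estimate exists if and only if $\sup_jq_j<\infty$. In that case the weak MAP estimates are exactly the minimizers of $I$.
\item[c)] A strong MAP estimate exists if and only if $q_j\to0$. In that case the strong MAP estimates are exactly the minimizers of $I$.
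\end{itemize}
\end{theorem}

Since $I$ is continuous on $B^s_1$, part a) also shows that a point of $B^s_1$ is an $E$-weak mode, with $E=B^{s'}_1$ and $s'\ge s$, if and only if it minimizes $I$. This needs no condition on $(q_j)$.

The theorem follows from a description of the small ball probabilities themselves.

\begin{theorem}\label{t:asym}
Let assumption \ref{a:A} hold. For almost every $y$ there is a function $\Delta(\delta)$, independent of $\Psi$, such that the functions \eqref{eq:J} of the measure \eqref{eq:mu} satisfy the following.
\begin{itemize}
\item[i)] For $v\in B^s_1$ we have $J_\delta(v)=I(v)-\min I+\Delta(\delta)+o(1)$ as $\delta\to0$.
\item[ii)] If $\delta_i\to0$ and $J_{\delta_i}(z_i)$ is bounded, then a subsequence of $(z_i)$ converges in $X$ to some $v\in B^s_1$ with $I(v)-\min I\le\liminf_iJ_{\delta_i}(z_i)$.
\item[iii)] For $v\in B^s_1$ there are $z_\delta\to v$ in $X$ with $J_\delta(z_\delta)\to I(v)-\min I$.
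\item[iv)] As $\delta\to0$, $\Delta(\delta)$ stays bounded if and only if $(q_j)$ is bounded, and $\Delta(\delta)\to0$ if and only if $q_j\to0$.
\end{itemize}
\end{theorem}

Thus $J_\delta$ always $\Gamma$-converges to $I-\min I$, and the centres of the most probable balls accumulate only at minimizers. Pointwise convergence fails by the amount $\Delta(\delta)$.

\subsection{Operators of finite order}

\begin{corollary}\label{c:order}
Let $a+s>d/2$. Suppose that $|Au|\le C\|u\|_{B^{-a}_2}$, and that $|A\psi_\ell|\ge c\ell^{-a/d}$ with $c>0$ on a set of indices of positive upper density. Then, almost surely, strong MAP estimates exist if and only if $a+s>d$, and weak MAP estimates exist if and only if $a+s\ge d$.
\end{corollary}

For denoising with $d=s=1$, soft thresholding is therefore the unique weak MAP estimate, and there is no strong one. For tomography, take $d=2$ and compactly supported wavelets, and let $A$ be multiplication by a smooth cut-off followed by the Radon transform. On functions supported in a fixed disc, the $L^2$-norm of the Radon transform is equivalent to the $H^{-1/2}$-norm \cite[theorem II.5.1]{Na}, so $a=1/2$. With $s=1$ the minimizer is a generalized MAP estimate, and no weak or strong one exists.

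\begin{remark}
Absolute continuity of the posterior is not the dividing line. Take $Au=(\omega_\ell u_\ell)_\ell$ with $\omega_\ell^{-2}=\ell\log(\ell+1)$. Then $q_j\to0$, so strong MAP estimates exist. However, $\mu^y$ is a product measure with $|\mu^y(u_\ell>0)-\frac12|\ge c|b_\ell|$ for large $\ell$, and $\sum b_\ell^2=\infty$ almost surely. By Kakutani's theorem, $\mu^y$ is singular to $\lambda$.
\end{remark}

\section{Proofs}\label{s:proofs}

We use three standard facts.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{Pr}. Log-concavity of measures is preserved by continuous affine maps, by multiplication with log-concave densities and by weak limits \cite{Bor}.
\item[(F2)] (Borell's lemma \cite{Bor}.) Let $\nu$ be log-concave, and let $\cN$ be a continuous seminorm or the modulus of a continuous affine functional. If $\nu(\cN>a)\le\frac14$, then $\nu(\cN>xa)\le Ce^{-cx}$ for $x>0$, with absolute constants. In particular, the moments of $\cN$ are comparable.
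\item[(F3)] If $G$ is a Gaussian vector with covariance at most $R^2$ times the identity and $f$ is $K$-Lipschitz, then $\operatorname{Var}f(G)\le R^2K^2$ and $\PP(|f(G)-\E f(G)|>RKx)\le2e^{-x^2/2}$ \cite{Bog}.
\end{itemize}

\subsection{Proofs of results in section \ref{s:prior}}\label{ss:basic}

Laplace variables are Gaussian scale mixtures \cite{AM}: we may write $u_\ell=\sqrt{V_\ell}\,G_\ell$, with all factors independent, $G_\ell$ standard normal and $V_\ell$ exponential with mean $2$. By the Borel--Cantelli lemma, $R^2:=1+\sup_\ell\omega_\ell^2V_\ell$ is almost surely finite. Given $V=(V_\ell)$, the data are centred Gaussian with covariance between the identity and $R^2$ times the identity. It suffices to prove almost sure statements conditionally on $V$.

Let $\Pi_k$ project $Y$ onto its first $k$ coordinates. By martingale convergence, the posterior given $\Pi_ky$ converges weakly to $\mu^y$ almost surely. Its density with respect to $\lambda$ is proportional to $\exp(-\frac12|\Pi_k(y-Au)|^2)$. By dominated convergence, replacing $A$ here by $AP_m$ changes the measure by an amount that tends to zero in total variation as $m\to\infty$. We can therefore choose deterministic $m_k\to\infty$ such that, with
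\[
A_k=\Pi_kAP_{m_k},\qquad b^k=A_k^*\Pi_ky,\qquad\Phi_k(u)=\tfrac12|A_ku|^2-\la b^k,u\ra,
\]
the probability measures $\mu_k\propto e^{-\Phi_k}\lambda$ converge weakly to $\mu^y$ almost surely.

Given $V$, the variable $b^k_\ell-b_\ell$ is centred Gaussian. Its standard deviation is at most $R|(A_k-A)e_\ell|\le R\omega_\ell$ and tends to zero with $k$. Since $\sum_\ell e^{-c/\omega_\ell^2}<\infty$ for every $c>0$, a union bound gives $|b^k-b|_\infty\to0$ in probability. The same argument applies to $A^*\Pi_ky$ in place of $b^k$. We pass to a subsequence along which both limits hold almost surely. As $A$ is compact on $\ell^2$, it follows that
\begin{equation}\label{eq:Phik}
\Phi_k\to\Phi\quad\text{uniformly on bounded subsets of }B^s_1.
\end{equation}
Given $V$, the Gaussian vector $(b_\ell)_{\ell\in\Lambda_j}$ has covariance with trace at least $q_j$ and norm at most $R^2\omega_{2^j}^2$. By (F3) with $x=\sqrt j$ and the Borel--Cantelli lemma, almost surely
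\begin{equation}\label{eq:blower}
|b|_{\Lambda_j}\ge\sqrt{q_j}-o(1)\qquad(j\to\infty).
\end{equation}

\begin{proof}[Proof of lemma \ref{l:basic}]
Log-concavity follows from (F1). For finitely supported $v$, the map $(u,\xi)\mapsto(u+v,\xi-Av)$ fixes $y$ and preserves null sets. Hence almost every $\mu^y$ is quasi-invariant under all such $v$ with rational entries, and so it has full support.

The sequence $b$ is a uniform limit of finitely supported sequences, so $b_\ell\to0$. Choosing $k$ with $|b-A^*\Pi_ky|_\infty\le\frac12$, we get
\[
I_0(v)\ge\tfrac12|v|_1+\tfrac12|Av|^2-|\Pi_ky|\,|Av|\ge\tfrac12|v|_1-\tfrac12|\Pi_ky|^2 .
\]
A bounded sequence $(v_i)$ in $B^s_1$ has a subsequence converging coordinatewise to some $v\in B^s_1$. Since $\ell^{-\beta}$, $\omega_\ell$ and $b_\ell$ tend to zero, along this subsequence
\begin{equation}\label{eq:lsc}
\|v_i-v\|_Z\to0,\qquad\Phi(v_i)\to\Phi(v),\qquad I_0(v)\le\liminf_iI_0(v_i).
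\end{equation}
Applying this to a minimizing sequence shows that $I$ attains its minimum.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:sharp}]
The variables $b_\ell=\kappa\omega_\ell y_\ell$ are independent, and $\PP(|b_\ell|>2)\ge\PP(|\xi_1|>2/(\kappa\omega_\ell))$. There are $c>0$ and infinitely many $N$ such that $\omega_\ell^2\ge c/\log N$ for all $\ell\le N$. For large $\kappa$ and large such $N$, we get $\sum_{\ell\le N}\PP(|b_\ell|>2)\ge\sqrt N$. So $|b_\ell|>2$ infinitely often, almost surely. The functional $I_0$ is a sum over coordinates, and each such coordinate can contribute $-1/(2\kappa^2\omega_1^2)$ or less.
\end{proof}

\subsection{Estimates for exponential weights}\label{ss:soft}

We begin with one coordinate. For $\tau\ge0$ and $0\le a\le1$ let
\[
\chi(z,\eta)=\log\int_\R\exp\Big(\eta x-\tfrac a2x^2-|x|-\tau|x-z|^p\Big)dx,\qquad
\pi=\frac\tau{1+\tau},\qquad w=(1+\tau)^{-1/p}.
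\]
If $a=0$, we only allow $|\eta|\le\frac12$.

\begin{lemma}\label{l:site}
There are positive constants $c,C,C_1$ and $\epsilon_0\le\frac14$, depending only on $p$, with the following properties.
\begin{itemize}
\item[i)] If $|\eta|\le\frac12$ and $|z|\le w$, then $\chi_{zz}\le-c\pi/w$, $\;c\pi\le\chi_{z\eta}\le C\pi$ and $\chi_{\eta\eta}\le C$.
\item[ii)] Put $\eta^*=|\eta|(\pi+\one_{|\eta|>1/2})$. Then $|\chi_z(0,\eta)|\le\min\{|\eta|,C\eta^*\}$, and for all $z$,
\[
z\chi_z(z,\eta)\le C\eta^*|z|-c\pi|z|\min\{1,|z|/w\}.
\]
\item[iii)] $\chi-C_1\eta^2$ is jointly concave on $\{|z|\le w,\ |\eta|\le2\epsilon_0\}$. For $|\eta|\le2\epsilon_0$ and $\pm z\ge w$ we have $\chi(z,\eta)\le\chi(\pm w,\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take expectations under the normalized integrand, and let $f(x)=p\tau|x-z|^{p-1}\sign(x-z)$. Integration by parts gives $\chi_z=\E f=\eta-\E(ax+\sign x)$. Hence
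\[
\chi_{zz}=-\operatorname{Cov}(ax+\sign x,f),\qquad\chi_{z\eta}=\operatorname{Cov}(x,f),\qquad\chi_{\eta\eta}=\operatorname{Var}x .
\]
Put $x'=x/w$ and $z'=z/w$, so that $f=(\pi/w)\,p|x'-z'|^{p-1}\sign(x'-z')$. Since $w+\pi\ge1$, in the range of i) the density of $x'$ is at most $Ce^{-|x'|/2}$, and it is at least $c$ on $[-3,3]$. This gives the upper bounds on $\chi_{z\eta}$ and $\chi_{\eta\eta}$. To bound the covariances from below, write the covariance of two non-decreasing functions as $\frac12\E(f_1(x)-f_1(\tilde x))(f_2(x)-f_2(\tilde x))$, with $\tilde x$ an independent copy, and keep only the event $\{x>2w,\ \tilde x<-2w\}$. This proves i).

For $z=0$ and $\eta\ge0$, odd non-decreasing functions have non-negative mean. Thus $0\le\chi_z(0,\eta)\le\eta$, and $\chi_z(0,\cdot)$ is odd. With i), this gives the first bound in ii). By (F1), $\chi$ is concave in $z$. So for $z\ge0$ and $|\eta|\le\frac12$,
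\[
\chi_z(z,\eta)\le\chi_z(\min\{z,w\},\eta)\le C\pi|\eta|-c\pi\min\{1,z/w\}.
\]
For $z\ge0$ and $|\eta|>\frac12$ we use $\chi_z(z,\eta)\le|\eta|\le3|\eta|-1$. Symmetry completes ii). Part iii) follows from i) and the last display.
\end{proof}

We now remove the first $n$ coefficients from the likelihood. Write $m=m_k$, regard $y$ as a vector in $\R^k$, and put
\[
L=A_k-A_kP_n,\qquad\bar\omega_\ell=\omega_{\ell\vee n},\qquad X_n=\{z\in X:P_nz=0\}.
\]
Then $|Lu|^2\le\sum\bar\omega_\ell^2u_\ell^2$ and $|Le_\ell|\le|Ae_\ell|$. Let $\cZ$ be either $\{0\}$ or $X_n$. For $\theta\ge0$ define
\begin{equation}\label{eq:g}
g_\theta(z,y)=\log\int e^{\la y,Lu\ra-\frac12|Lu|^2-\theta S(u-z)}\lambda(du),\qquad H_\theta(y)=\sup_{z\in\cZ}g_\theta(z,y).
\end{equation}
We write $\PP_{z,\theta}$ and $\E_{z,\theta}$ for the log-concave probability measure obtained by normalizing the integrand. We put $\tau_\ell=\theta\ell^{-\gamma}$, with the corresponding $\pi_\ell$ and $w_\ell$.

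The supremum is attained. Indeed, for $\theta>0$ the coordinates $\ell>m$ contribute even log-concave factors, which are maximal at $z_\ell=0$, and the remaining finite-dimensional convolution vanishes at infinity. For $\theta=0$ we take $z=0$ as the maximizer.

From now on $n$ is assumed large. Constants never depend on $n,k,j,\ell,\theta$, or on radii and centres. They may depend on $R$ and on the parameter $\Gamma$ appearing below, as may the meaning of ``large''.

We also need a truncated version of \eqref{eq:g}. On $\R^m$ let $Q=\operatorname{diag}(\bar\omega_\ell^2)-L^*L$, so that $0\le Q\le\omega_n^2$. With $G$ standard Gaussian in $\R^m$, put
\[
W(u)=\PP\big(|QP_mu+Q^{1/2}G|_\infty\le\epsilon_0\big).
\]
Define $\tilde g_\theta$ and $\tilde H_\theta$ by inserting the factor $W(u)$ in the integral \eqref{eq:g}.

\begin{lemma}\label{l:semi}
The functions $H_\theta$ and $\tilde H_\theta$ are even and convex, and $H_\theta-\frac12|y|^2$ is concave. The function $\tilde H_\theta-2C_1\omega_n^2|y|^2$ is concave on $O=\{y:|L^*y|_\infty<\epsilon_0\}$.
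\end{lemma}

\begin{proof}
Evenness follows by changing the signs of $u$, $z$ and $y$. Both functions are suprema of log-Laplace transforms, hence convex. By (F1), $g_\theta-\frac12|y|^2$ is jointly concave in $(z,y)$, so its supremum over $z$ is concave.

For the last claim, shifting $G$ gives
\[
W(u)e^{\la QP_mu,P_mu\ra/2}=\E\big[\one_{|Q^{1/2}G|_\infty\le\epsilon_0}e^{\la Q^{1/2}G,P_mu\ra}\big].
\]
Therefore, up to a factor depending only on $(z_\ell)_{\ell>m}$,
\[
e^{\tilde g_\theta(z,y)}=\int_{|Q^{1/2}x|_\infty\le\epsilon_0}\exp\Big(\sum_{\ell\le m}\chi_\ell\big(z_\ell,(L^*y+Q^{1/2}x)_\ell\big)-\tfrac12|x|^2\Big)dx,
\]
where $\chi_\ell$ has parameters $\tau_\ell$ and $a=\bar\omega_\ell^2$. For $y\in O$, lemma \ref{l:site} iii) lets us restrict the supremum to $|z_\ell|\le w_\ell$. On that set, the exponent minus $2C_1\omega_n^2|y|^2$ is a concave function of $(z,y,x)$ plus the quadratic form
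\[
C_1|L^*y+Q^{1/2}x|^2-\tfrac12|x|^2-2C_1\omega_n^2|y|^2 .
\]
Once $4C_1\omega_n^2\le1$ this form is non-positive, and hence concave. Now apply (F1) and take the supremum over $z$.
\end{proof}

It follows that $y\mapsto y-\nabla H_\theta(y)$ is odd and $1$-Lipschitz, and that $\nabla\tilde H_\theta$ is odd and $4C_1\omega_n^2$-Lipschitz on $O$. We use this to select good data. Set
\[
\rho=\tfrac12(1-1/\gamma),\qquad N_0=3(\gamma+2p)/\rho,\qquad N_1=N_0\big(2+1/(2\rho)\big),
\]
and
\[
x_\ell=\big(2(N_1+4)\log(\ell\vee n)\big)^{1/2},\qquad\epsilon_n=R\sup_\ell\bar\omega_\ell x_\ell,\qquad\bar h=L^*(y-\nabla H_\theta(y)).
\]
By assumption \ref{a:A}, $\epsilon_n\to0$. Consider the following bounds, for both choices of $\cZ$, all integers $0\le\theta\le n^{N_1}$, and all $\ell$ and $j$:
\begin{equation}\label{eq:good}
\begin{gathered}
|L^*y|_\infty\le\epsilon_n,\qquad|\bar h|_\infty\le\epsilon_n,\qquad|\bar h|_{\Lambda_j}\le R\sqrt{q_j}+\epsilon_n,\\
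|\la\nabla\tilde H_\theta(y),A_ke_\ell\ra|\le4C_1R\,\omega_n^2|Ae_\ell|\,x_\ell .
\end{gathered}
\end{equation}
Condition on $V$. The functions $(L^*y)_\ell$ and $\bar h_\ell$ are odd and $|Le_\ell|$-Lipschitz, so they have mean zero and variance at most $R^2|Le_\ell|^2$. The function $|\bar h|_{\Lambda_j}$ is $\bar\omega_{2^j}$-Lipschitz and has mean at most $R\sqrt{q_j}$. Finally, $\la\nabla\tilde H_\theta,A_ke_\ell\ra$ extends from $O$ to an odd function on $\R^k$ with the same Lipschitz constant. By (F3), the probability that \eqref{eq:good} fails is at most
\[
Cn^{N_1}\sum_\ell(\ell\vee n)^{-N_1-4}\le Cn^{-3}.
\]
The last $n$ at which it fails thus has expectation bounded uniformly in $k$. By Fatou's lemma, almost surely there are $n_0$ and infinitely many $k$ for which \eqref{eq:good} holds for all $n\ge n_0$.

\emph{We fix such data $y$, also satisfying the conclusions of section \ref{ss:basic}, and keep only these $k$.} We drop $y$ from the notation where possible.

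Under $\PP_{z,\theta}$, the law of $u_\ell$ given the other coordinates is the one in lemma \ref{l:site}, with $a=|Le_\ell|^2$ and
\[
\eta=\eta_\ell:=h_\ell+|Le_\ell|^2u_\ell,\qquad\text{where }h=L^*(y-Lu).
\]
We also put $\zeta_\ell=\la A_ke_\ell,Lu\ra$. These functionals couple the removed coefficients to the rest.

\begin{lemma}\label{l:soft}
Let $\Gamma\ge0$, $0\le\theta\le n^{N_1}$ and $z\in\cZ$, with $g_\theta(z)\ge H_\theta-\Gamma$. Under $\PP_{z,\theta}$ the following hold.
\begin{itemize}
\item[a)] $\E|u_\ell|\le C$. If $z$ is a maximizer, then $\E S(u-z)\le C(1+\theta)^{-2\rho}$.
\item[b)] $\E\eta_\ell^2\le C\epsilon_n^2$, $\;\sum_{\ell\in\Lambda_j}\E\eta_\ell^2\le C(q_j+\epsilon_n^2)$ and $\PP(|\eta_\ell|>\frac12)\le\ell^{-2\gamma}$.
\item[c)] $\E|\zeta_\ell|\le C\omega_n$ for all $\ell$, and $\E|\zeta_\ell|\le C\omega_n|Ae_\ell|$ for $\ell\le n^{N_1}$.
\end{itemize}
\end{lemma}

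\begin{proof}
Let $H$, $\tilde H$ and $\bar h$ correspond to $\lfloor\theta\rfloor$. We first work under the stronger hypothesis $g_\theta(z,y)\ge H(y)-\Gamma$. Since $g_\theta\le H$ everywhere on $\cZ\times\R^k$, lemma \ref{l:semi} gives
\[
\E\exp\la v,Lu-\nabla H(y)\ra\le\exp\big(\Gamma+\tfrac12|v|^2\big),\qquad v\in\R^k.
\]
Consequently
\begin{equation}\label{eq:htail}
\PP\big(|h_\ell-\bar h_\ell|>x|Le_\ell|\big)\le2e^{\Gamma-x^2/2},\qquad\E h_\ell^2\le2\bar h_\ell^2+C|Le_\ell|^2\le C\epsilon_n^2 .
\end{equation}

a) Let $K=\E|u_\ell|+\tau_\ell\E|u_\ell-z_\ell|^p$ and $0<\kappa\le\frac12$. Multiply the $\ell$th coordinates of both $z$ and $u$ by $1-\kappa$. The new centre is still in $\cZ$. A change of variables and Jensen's inequality give
\[
\Gamma\ge\log(1-\kappa)+\kappa K-\kappa\E[h_\ell u_\ell]-\tfrac12\kappa^2\omega_n^2\E u_\ell^2
\ge-1+\tfrac12\kappa K-C\omega_n^2(\kappa K)^2 .
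\]
Here we used \eqref{eq:htail} and the bound $\E u_\ell^2\le CK^2$ from (F2). If $K\ge8(\Gamma+1)$, the choice $\kappa K=4(\Gamma+1)$ gives a contradiction for large $n$. Hence $K\le C$.

At a maximizer, either $z_\ell=0$ or, by stationarity, $z_\ell$ minimizes $x\mapsto\E|u_\ell-x|^p$. In both cases $\E|u_\ell-z_\ell|^p\le\E|u_\ell|^p\le C$. Combining this with $K\le C$ yields
\[
\E S(u-z)\le C\sum_\ell(\ell^\gamma+\theta)^{-1}\le C(1+\theta)^{-2\rho}.
\]
Applied at $\lfloor\theta\rfloor$, this bound and Jensen's inequality give $H_\theta(y)\ge H(y)-C$. So the stronger hypothesis follows from the stated one after enlarging $\Gamma$.

b) The moment bounds follow from \eqref{eq:good}, \eqref{eq:htail} and a). For each fixed $\epsilon>0$ and large $n$, the same estimates and (F2) give
\begin{equation}\label{eq:tail}
\PP\big(|h_\ell|+\bar\omega_\ell^2|u_\ell|>\epsilon\big)\le Ce^{-c/\bar\omega_\ell^2}\le(\ell\vee n)^{-2\gamma}.
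\end{equation}
This implies the remaining bound.

c) For $\ell\le m$ we have $(QP_mu)_\ell=\bar\omega_\ell^2u_\ell+h_\ell-(L^*y)_\ell$, and $(Q^{1/2}G)_\ell$ has variance at most $\bar\omega_\ell^2$. Summing \eqref{eq:tail} and the Gaussian tails shows that $\E W\ge\frac78$ for large $n$.

Let $v$ be a unit vector and $\kappa=\epsilon_0/(2\omega_n)$. Then $y\pm\kappa v\in O$. Since $\tilde g_\theta\le\tilde H\le H$, lemma \ref{l:semi} gives
\[
\E\big[W\exp(\pm\kappa\la v,Lu-\nabla\tilde H(y)\ra)\big]\le\exp(\Gamma+2C_1\omega_n^2\kappa^2)\le C .
\]
Thus $\PP(|\la v,Lu-\nabla\tilde H(y)\ra|>x/\kappa)\le\frac18+Ce^{-x}$, and (F2) yields $\E|\la v,Lu-\nabla\tilde H(y)\ra|\le C\omega_n$. Taking $v$ parallel to $A_ke_\ell$ and using \eqref{eq:good}, we obtain
\[
\E|\zeta_\ell|\le C\omega_n|Ae_\ell|(1+\omega_nx_\ell).
\]
Both claims follow, because $\omega_\ell\omega_nx_\ell\le C$ for all $\ell$, and $\omega_nx_\ell\le C$ for $\ell\le n^{N_1}$.
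\end{proof}

\subsection{From exponential weights to balls}

We parametrize balls by $r=\delta^p$ and write $U_r(z)=\{u:S(u-z)<r\}$. Since $S$ is convex, the mass of $U_r(z)$ under a log-concave measure is jointly log-concave in $(r,z)$. Call $r$ \emph{admissible} if
\[
n^{-N_0}\le r\le n^{-\gamma-2p}.
\]
Let $\nu=\PP_{0,0}$, which is proportional to $e^{-\Phi_k(u-P_nu)}\lambda(du)$. Put $M_r=\sup_{z\in\cZ}\nu(U_r(z))$ and
\[
T_\theta(z,D)=\int_De^{-\theta S(u-z)}\nu(du)=\int_0^\infty\theta e^{-\theta r'}\nu(U_{r'}(z)\cap D)\,dr'\qquad(\theta>0).
\]
Note that $\log T_\theta(z,X)=g_\theta(z)-g_0(0)$.

\begin{lemma}\label{l:transfer}
Let $r$ be admissible. There is $\theta\in[2,\frac12n^{N_1}]$ such that $r'\mapsto e^{-\theta r'}M_{r'}$ is maximal at $r$. For this $\theta$, all $z\in X$, $z_0\in\cZ$, and all open convex sets $D,D_0$,
\begin{equation}\label{eq:transfer}
T_\theta\Big(\frac{z+z_0}2,\frac{D+D_0}2\Big)\ge\frac12\Big(\frac{\nu(U_r(z)\cap D)}{M_r}\Big)^{1/2}T_\theta(z_0,D_0).
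\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be a supergradient at $r$ of the concave function $\log M_{r'}$. By lemma \ref{l:soft} a) we have $\int S\,d\nu\le C$, so $M_{2C}\ge\frac12$. Also $M_r\le r^{1/p}$, since $u_1$ is a Laplace variable under $\nu$. Hence $\theta\ge2$ for large $n$.

Next, for $\theta_1=(C/r)^{1/(2\rho)}$ with a suitable $C$, lemma \ref{l:soft} a) gives $\PP_{0,\theta_1}(S<r/2)\ge\frac12$. By Jensen's inequality,
\[
M_{r/2}\ge\tfrac12T_{\theta_1}(0,X)\ge\tfrac12e^{-C\theta_1}.
\]
Since $\theta r/2\le-\log M_{r/2}$, we get $\theta\le\frac12n^{N_1}$.

Put $f(r')=e^{-\theta r'}\nu(U_{r'}(z_0)\cap D_0)$, so that $f\le e^{-\theta r}M_r$. With $r''=(r+r')/2$, log-concavity gives
\[
e^{-\theta r''}\nu\Big(U_{r''}\big(\tfrac{z+z_0}2\big)\cap\tfrac{D+D_0}2\Big)\ge\big(e^{-\theta r}\nu(U_r(z)\cap D)f(r')\big)^{1/2}\ge\Big(\frac{\nu(U_r(z)\cap D)}{M_r}\Big)^{1/2}f(r').
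\]
Integrating over $r'>0$ proves \eqref{eq:transfer}.
\end{proof}

\begin{lemma}\label{l:hard}
Let $r$ be admissible, and let $z\in\cZ$ satisfy $\nu(U_r(z))\ge e^{-\Gamma}M_r$. Under $\nu(\cdot\,|\,U_r(z))$ we have $\E|\zeta_\ell|\le C\omega_n$ for all $\ell$. Moreover, $\|u\|_Z\to0$ in probability as $n\to\infty$, uniformly in $k$, $r$ and $z$.
\end{lemma}

\begin{proof}
Take $\theta$ from lemma \ref{l:transfer}, let $z_0$ maximize $g_\theta$ on $\cZ$, and put $z_1=(z+z_0)/2$. With $D=D_0=X$, inequality \eqref{eq:transfer} gives $g_\theta(z_1)\ge H_\theta-\Gamma/2-\log2$. So lemma \ref{l:soft} applies at both $z_0$ and $z_1$.

Let $f$ be a continuous linear functional with $\E_{z_i,\theta}|f|\le K$ for $i=0,1$, where $K>0$. Use \eqref{eq:transfer} with $D=\{f>(2x+2)K\}$ and $D_0=\{f>-2K\}$. Markov's inequality bounds its left side by $T_\theta(z_0,X)/x$, and also gives $T_\theta(z_0,D_0)\ge\frac12T_\theta(z_0,X)$. Hence $\nu(D\,|\,U_r(z))\le16e^\Gamma x^{-2}$. The same holds for $-f$, so by (F2) the conditional mean of $|f|$ is at most $CK$.

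Taking $f=\zeta_\ell$ proves the first claim. Taking $f=u_\ell$ gives exponential tails, uniformly in $\ell$. On $U_r(z)$ we have
\begin{equation}\label{eq:low}
|u_\ell|\le(rn^\gamma)^{1/p}\le n^{-2}\qquad(\ell\le n).
\end{equation}
For fixed $\epsilon>0$ and large $n$, the conditional probability of $\{\|u\|_Z>\epsilon\}$ is therefore at most $C\sum_{\ell>n}e^{-c\epsilon\ell^\beta}$, which tends to zero.
\end{proof}

\subsection{The gain from moving the centre}

Define the gains for balls and for exponential weights by
\[
\Delta_{n,k}(r)=\log\frac{\sup_{z\in X_n}\nu(U_r(z))}{\nu(U_r(0))}\ge0,\qquad \mathcal D_\theta=\sup_{z\in X_n}g_\theta(z)-g_\theta(0)\ge0 .
\]
Conditioning on the other coordinates gives
\begin{equation}\label{eq:grad}
\partial_{z_\ell}g_\theta(z)=\E_{z,\theta}\,\chi_z(z_\ell,\eta_\ell),
\end{equation}
where $\chi$ has parameters $\tau_\ell$ and $a=|Le_\ell|^2$. By dominated convergence, the derivative of $g_\theta$ in a direction $v\in X$ is $\la\nabla g_\theta(z),v\ra:=\sum_\ell v_\ell\,\partial_{z_\ell}g_\theta(z)$.

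\begin{lemma}\label{l:upper}
If $(q_j)$ is bounded, then $\Delta_{n,k}(r)\le C$ for admissible $r$. If $q_j\to0$, then $\Delta_{n,k}(r)\to0$ as $n\to\infty$, uniformly in $k$ and admissible $r$.
\end{lemma}

\begin{proof}
\emph{Step 1: exponential weights.} Let $1\le\theta\le n^{N_1}$ and put
\[
\bar q_n=\epsilon_n^2+\sup\{q_j:2^{j+1}>n\},\qquad\cC_\theta(v)=\sum_\ell\pi_\ell|v_\ell|\min\{1,|v_\ell|/w_\ell\}.
\]
At a centre to which lemma \ref{l:soft} applies, let $a_\ell=(\E\eta_\ell^2)^{1/2}$. This vanishes for $\ell\le n$. Since $\pi_\ell\ge\frac12\ell^{-\gamma}$, part b) of that lemma and the Cauchy--Schwarz inequality give $\E\eta_\ell^*\le3\pi_\ell a_\ell$.

Fix $\epsilon>0$. For large $n$ we have $\sup_\ell a_\ell\le\epsilon$. Distinguishing whether or not $|v_\ell|\ge w_\ell a_\ell/\epsilon$, we find
\[
\sum_\ell\pi_\ell a_\ell|v_\ell|\le\epsilon\,\cC_\theta(v)+\epsilon^{-1}\sum_\ell\pi_\ell w_\ell a_\ell^2\le\epsilon\,\cC_\theta(v)+C\bar q_n/\epsilon .
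\]
The last step holds because $\pi_\ell w_\ell\le\min\{\tau_\ell,\tau_\ell^{-1/p}\}$, so that $\sum_j\max_{\ell\in\Lambda_j}\pi_\ell w_\ell\le C$. By \eqref{eq:grad} and lemma \ref{l:site} ii), we obtain
\begin{align}
|\la\nabla g_\theta(0),v\ra|&\le C\epsilon\,\cC_\theta(v)+C\bar q_n/\epsilon&&(v\in X),\label{eq:g0}\\
\la\nabla g_\theta(z),z\ra&\le C\bar q_n-c\,\cC_\theta(z)&&\big(z\in X_n,\ g_\theta(z)\ge\textstyle\sup_{X_n}g_\theta-1\big).\label{eq:gz}
\end{align}
The first bound uses $\cZ=\{0\}$. The second uses $\cZ=X_n$ and a small fixed $\epsilon$.

At a maximizer $z_0\in X_n$ the left side of \eqref{eq:gz} vanishes, so $\cC_\theta(z_0)\le C\bar q_n$. By concavity and \eqref{eq:g0} with $\epsilon=1$,
\[
\mathcal D_\theta\le\la\nabla g_\theta(0),z_0\ra\le C\bar q_n .
\]

\emph{Step 2: boundedness.} Take $\theta$ from lemma \ref{l:transfer} with $\cZ=\{0\}$. For $z\in X_n$, inequality \eqref{eq:transfer} gives
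\begin{equation}\label{eq:half}
g_\theta(z/2)-g_\theta(0)\ge\tfrac12\log\frac{\nu(U_r(z))}{\nu(U_r(0))}-\log2 .
\end{equation}
Hence $\Delta_{n,k}(r)\le C\bar q_n+2\log2$, which is the first assertion.

\emph{Step 3: a Tauberian argument.} Let $q_j\to0$, so that $\bar q_n\to0$. Suppose that along a sequence $n\to\infty$ there are $k$, admissible $r$ and $z\in X_n$ with $\nu(U_r(z))\ge e^{\alpha}\nu(U_r(0))$, for a fixed $\alpha>0$. Take $\theta$ as in step 2. By \eqref{eq:half} and step 1, the values of $g_\theta$ at $0$ and $z/2$ are within $1$ of its maximum on $X_n$. By concavity, so is the value at $z/4$. Then \eqref{eq:gz} gives
\[
-1\le g_\theta(z/2)-g_\theta(z/4)\le\la\nabla g_\theta(z/4),z/4\ra\le C\bar q_n-c\,\cC_\theta(z/4).
\]
Thus $\cC_{\theta'}(z)\le C$ for $\theta'\in[\theta/2,2\theta]$. Since $\epsilon$ in \eqref{eq:g0} is arbitrary,
\begin{equation}\label{eq:vanish}
\sup_{\theta'\in[\theta/2,2\theta]}|\la\nabla g_{\theta'}(0),z\ra|\to0 .
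\end{equation}

For $0\le a\le1$ let $p_a(r')=\theta e^{-\theta r'}\nu(U_{r'}(az))/T_\theta(0,X)$, extended by zero to $r'\le0$. The function $p_0$ is a probability density. It is maximal at $r$, and $1/\varsigma:=p_0(r)\le\theta$. Put $f_a(x)=\varsigma p_a(r+\varsigma x)$ and $f=f_0$. Then $f$ is a log-concave probability density with $f\le f(0)=1$. Integrating the bound $f(a'x)\ge f(x)^{a'}$ over $a'\in[0,1]$ shows that $f(x)\le e^{1-|x|}$.

Joint log-concavity in $(a,x)$ gives $f_a((1-a)x)\ge f_1(0)^af(x)^{1-a}\ge e^{a\alpha}f(x)$. So
\begin{equation}\label{eq:posmeas}
a^{-1}\big[f_a(x)-e^{a\alpha}f(x/(1-a))\big]dx
\end{equation}
is a positive measure for $0<a<1$. Write $\hat f(\kappa)=\int e^{\kappa x}f(x)dx$ for $|\kappa|<\frac12$. With $\theta'=\theta-\kappa/\varsigma\in[\theta/2,2\theta]$, we have
\[
\hat f_a(\kappa)=\hat f(\kappa)\exp\big(g_{\theta'}(az)-g_{\theta'}(0)\big).
\]
As $a\to0$, the transform of \eqref{eq:posmeas} therefore tends to
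\[
\big(\la\nabla g_{\theta'}(0),z\ra+1-\alpha\big)\hat f(\kappa)+\kappa\hat f'(\kappa).
\]
Now let $n\to\infty$. By Helly's theorem and the exponential bound, along a subsequence $f$ converges pointwise to a bounded probability density $f_\infty$ that is monotone on each half-line. The functions $\hat f$ and $\hat f'$ converge too. By \eqref{eq:vanish} and the continuity theorem for Laplace transforms, $(1-\alpha)\hat f_\infty+\kappa\hat f_\infty'$ is the transform of a positive measure.

It is also the transform of the signed measure $-x\,df_\infty(x)-\alpha f_\infty(x)\,dx$, which must therefore be positive. This says that $|x|^\alpha f_\infty(x)$ is non-increasing in $|x|$ on each open half-line. It tends to zero at the origin, so $f_\infty=0$ almost everywhere. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:lower}
For large $j$ put $\theta=2^{j\gamma}$ and $n=\lfloor\theta^{\rho/(\gamma+2p)}\rfloor$. Every $r\in[\theta^{-2},\theta^{-\rho}]$ is admissible, and some $r$ in this interval satisfies
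\[
\Delta_{n,k}(r)\ge\big(c|b^k|_{\Lambda_j}-C\omega_n\sqrt{q_j}\big)_+^2-C\theta^{-\rho}.
\]
\end{lemma}

\begin{proof}
We have $n<2^j$, $\;2^{j+1}\le\theta^2\le n^{N_0}$ and $n^{\gamma+2p}\le\theta^\rho$. In particular the radii are admissible.

Work under $\PP_{0,\theta}$, and let $\ell\in\Lambda_j$, so that $2^{-\gamma}\le\tau_\ell\le1$. By \eqref{eq:good}, $|b^k_\ell|\le\frac14$. Lemma \ref{l:site} gives
\[
|\chi_z(0,b^k_\ell)|\ge c|b^k_\ell|,\qquad|\chi_z(0,\eta)-\chi_z(0,b^k_\ell)|\le C|\eta-b^k_\ell| .
\]
For the second bound use part i) if $|\eta|\le\frac12$, and part ii) otherwise. Since $\eta_\ell-b^k_\ell=|Le_\ell|^2u_\ell-\zeta_\ell$, lemma \ref{l:soft} and \eqref{eq:grad} yield
\begin{equation}\label{eq:gradlow}
c|b^k_\ell|-C\omega_n|Ae_\ell|\le|\partial_{z_\ell}g_\theta(0)|\le1 .
\end{equation}

Let $\phi_\ell(x)=\E|u_\ell-x|^p$. Integration by parts shows that, for $|x|\le1$,
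\[
|\phi_\ell''(x)|\le p\,\E\big[|u_\ell-x|^{p-1}\big(|h_\ell|+1+p|u_\ell|^{p-1}\big)\big]\le C.
\]
If $z$ is supported in $\Lambda_j$ and $|z|_\infty\le1$, Jensen's inequality gives
\[
g_\theta(z)-g_\theta(0)\ge-\sum_\ell\tau_\ell\big(\phi_\ell(z_\ell)-\phi_\ell(0)\big)\ge\sum_\ell\big(z_\ell\,\partial_{z_\ell}g_\theta(0)-Cz_\ell^2\big).
\]
Optimizing over $z$ and using \eqref{eq:gradlow}, we get $\sqrt{\mathcal D_\theta}\ge c|b^k|_{\Lambda_j}-C\omega_n\sqrt{q_j}$.

Let $z_0$ maximize $g_\theta$ on $X_n$. The function $r\mapsto\theta e^{-\theta r}\nu(U_r(z_0))/T_\theta(z_0,X)$ is the density of $S(u-z_0)+\mathcal E/\theta$, where $u\sim\PP_{z_0,\theta}$ and $\mathcal E$ is an independent standard exponential variable. It is bounded by $\theta$, and by lemma \ref{l:soft} a) its mean is at most $C\theta^{-2\rho}$. Hence
\[
\int_{\theta^{-2}}^{\theta^{-\rho}}\theta e^{-\theta r}\nu(U_r(z_0))\,dr\ge(1-C\theta^{-\rho})\,e^{\mathcal D_\theta}\int_0^\infty\theta e^{-\theta r}\nu(U_r(0))\,dr .
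\]
So $\Delta_{n,k}(r)\ge\mathcal D_\theta+\log(1-C\theta^{-\rho})$ for some $r$ in the interval.
\end{proof}

\subsection{Proofs of results in section \ref{s:main}}

\begin{proof}[Proof of theorem \ref{t:asym}]
\emph{Step 1: restoring the first $n$ coefficients.} In steps 1 and 2, $r$ is admissible, and $o(1)$ tends to zero as $\min\{n,k\}\to\infty$, uniformly in $r$ and in the centres considered. Put
\[
F(z)=\int_{U_r(z)}e^{-\Phi_k(u)}\lambda(du),\qquad F^\circ(z)=\int_{U_r(z)}e^{-\Phi_k(u-P_nu)}\lambda(du),\qquad M^\circ=\sup_{X_n}F^\circ .
\]
Let $|v|_1\le\Gamma$. Let either $z=0$, or $z\in X_n$ with $F^\circ(z)\ge e^{-\Gamma}M^\circ$. Translating by $v$ gives $F(v+z)=F^\circ(z)\,\E e^{-\mathcal R}$, where the expectation is under $\nu(\cdot\,|\,U_r(z))$ and
\[
\mathcal R=\sum_\ell(|u_\ell+v_\ell|-|u_\ell|)+\Phi_k(P_nu+v)+\sum_\ell(P_nu+v)_\ell\,\zeta_\ell .
\]
By \eqref{eq:Phik} and \eqref{eq:low},
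\[
|\mathcal R-I_0(v)|\le2|v-P_nv|_1+o(1)+\cN(u),\qquad\cN(u)=\sum_\ell\big(|v_\ell|+n^{-2}\one_{\ell\le n}\big)|\zeta_\ell| .
\]
The seminorm $\cN$ has mean at most $C\omega_n$ by lemma \ref{l:hard}. So $\E e^{2\cN}\to1$ by (F2), and
\begin{equation}\label{eq:key}
|\log F(v+z)-\log F^\circ(z)+I_0(v)|\le2|v-P_nv|_1+o(1).
\end{equation}
The density $e^{-\mathcal R}/\E e^{-\mathcal R}$ is bounded in $L^2$. Lemma \ref{l:hard} and the Cauchy--Schwarz inequality therefore also give
\begin{equation}\label{eq:conc}
\mu_k\big(\|u-v\|_Z>\epsilon\,\big|\,U_r(v+z)\big)=o(1)\qquad\text{for each }\epsilon>0 .
\end{equation}

\emph{Step 2: arbitrary centres.} Given $\Gamma_0>0$, choose $\Gamma\ge\Gamma_0+2$ so that $I_0(v)\ge\Gamma_0+2$ whenever $|v|_1\ge\Gamma$. For $v=P_nv$ with $|v|_1\le\Gamma$, and every $z\in X_n$,
\begin{equation}\label{eq:global}
\log F(v+z)\le\max\{\log F^\circ(z),\ \log M^\circ-\Gamma\}-I_0(v)+o(1).
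\end{equation}
Only the case $F^\circ(z)<e^{-\Gamma}M^\circ$ needs proof. Choose $z_0\in X_n$ with $F^\circ(z_0)\ge M^\circ/e$, and then $z_1$ on the segment $[z_0,z]$ with $F^\circ(z_1)=e^{-\Gamma}M^\circ$. By \eqref{eq:key}, $F(v+z_1)<F(v+z_0)$. Log-concavity gives $F(v+z)\le F(v+z_1)$, and \eqref{eq:global} follows.

By \eqref{eq:key} and \eqref{eq:global}, the concave function $v\mapsto\sup_{z\in X_n}\log F(v+z)$ on $P_nX$ satisfies
\begin{equation}\label{eq:profile}
\sup_{z\in X_n}\log F(v+z)=\log M^\circ-I_0(v)+o(1)\qquad(|v|_1\le\Gamma).
\end{equation}
Since $I_0(0)=0$, concavity bounds it by $\log M^\circ-\Gamma_0-1$ for $|v|_1\ge\Gamma$. Also $\min_{P_nX}I_0\to\min I_0\le0$. Hence
\begin{equation}\label{eq:sup}
\log\sup_XF=\log M^\circ-\min I_0+o(1).
\end{equation}
Now let $z\in X$ satisfy $F(z)\ge e^{-\Gamma_0}\sup_XF$. Then $|P_nz|_1<\Gamma$, and \eqref{eq:global} forces $F^\circ(z-P_nz)\ge e^{-\Gamma}M^\circ$. Thus \eqref{eq:key} and \eqref{eq:conc} apply to the decomposition $z=P_nz+(z-P_nz)$.

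\emph{Step 3: the limit $k\to\infty$.} For a non-empty convex set $K\subset X$, the function $\delta\mapsto\sup_{z\in K}\mu^y(B_\delta(z))$ is positive and log-concave, hence continuous. Since $\mu_k\to\mu^y$ in the Prokhorov metric, the corresponding functions for $\mu_k$ converge to it locally uniformly on $(0,\infty)$. We use this when $K$ is a point, a translate of $X_n$, or $X$. The bound \eqref{eq:conc} also passes to the limit, because $\{\|u-v\|_Z>\epsilon\}$ is open in $X$.

Let $J^0_\delta$ be the function \eqref{eq:J} for $\mu^y$, and define
\[
\Delta(\delta)=J^0_\delta(0)+\min I_0 .
\]
Choose $n=\lfloor\delta^{-p/(\gamma+2p)}\rfloor$, which makes $r=\delta^p$ admissible. Letting $k\to\infty$ and then $\delta\to0$ in \eqref{eq:key}--\eqref{eq:sup} gives the following.
\begin{itemize}
\item[(A)] For $v\in B^s_1$ we have $J^0_\delta(v)=I_0(v)-\min I_0+\Delta(\delta)+o(1)$, and $\|u-v\|_Z\to0$ in probability under $\mu^y(\cdot\,|\,B_\delta(v))$.
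\item[(B)] Uniformly over $z$ with $J^0_\delta(z)$ below a fixed bound, $I_0(P_nz)-\min I_0\le J^0_\delta(z)+o(1)$, and $\|u-P_nz\|_Z\to0$ in probability under $\mu^y(\cdot\,|\,B_\delta(z))$. In particular, $\|z-P_nz\|_X\to0$.
\item[(C)] For $v\in B^s_1$ we have $\inf\{J^0_\delta(z):P_nz=P_nv\}\to I_0(v)-\min I_0$.
\end{itemize}
By \eqref{eq:key} and \eqref{eq:sup}, for every admissible $r$,
\[
\log\big(\sup\nolimits_XF/F(0)\big)+\min I_0=\Delta_{n,k}(r)+o(1).
\]
As $k\to\infty$, the left side converges to $\Delta(r^{1/p})$ locally uniformly in $r$. So $\liminf_{\delta\to0}\Delta(\delta)\ge0$, and lemma \ref{l:upper} gives the two ``if'' statements in iv). In lemma \ref{l:lower}, let $k\to\infty$ and then $j\to\infty$. By \eqref{eq:blower} we obtain
\[
\limsup_{\delta\to0}\Delta(\delta)\ge c\limsup_{j\to\infty}q_j ,
\]
which gives the converse statements. This proves iv).

\emph{Step 4: the potential $\Psi$.} Put
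\[
\tilde J_\delta(z)=J^0_\delta(z)-\log\int e^{-\Psi(u)}\,\mu^y(du\,|\,B_\delta(z))\ \ge\ J^0_\delta(z)+\inf\Psi ,
\]
so that $J_\delta=\tilde J_\delta-\inf\tilde J_\delta$. If the conditional measures concentrate at $v$ in $Z$, the integral tends to $e^{-\Psi(v)}$, because $e^{-\Psi}$ is bounded and continuous.

Suppose that $\delta_i\to0$ and that $\tilde J_{\delta_i}(z_i)$ is bounded. Pass to a subsequence realizing the lower limit. By (B) and lemma \ref{l:basic}, the points $P_{n_i}z_i$ are bounded in $B^s_1$. By \eqref{eq:lsc} and (B), a further subsequence of $(z_i)$ converges in $X$ to some $v\in B^s_1$, and
\[
\liminf_i\tilde J_{\delta_i}(z_i)\ge I(v)-\min I_0 .
\]
Conversely, given $v\in B^s_1$, choose $z_\delta$ attaining the infimum in (C) up to $o(1)$. By (B), $z_\delta\to v$ in $X$ and $\tilde J_\delta(z_\delta)\to I(v)-\min I_0$. These two statements imply $\inf\tilde J_\delta\to\min I-\min I_0$, and hence ii) and iii). Part i) now follows from (A).
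\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
We refer to the parts of theorem \ref{t:asym}.

a) The Onsager--Machlup property follows from i). By ii) every generalized mode minimizes $I$, and by iii) every minimizer is a generalized mode.

c) A strong mode is a generalized mode, so it minimizes $I$. By i), a minimizer is a strong mode exactly when $\Delta(\delta)\to0$. Now apply iv).

b) Suppose that $(q_j)$ is bounded. By i) and iv), $J_\delta(v)$ stays bounded for each $v\in B^s_1$. By ii), $J_\delta(z)\to\infty$ for each $z\notin B^s_1$. Together with i), this shows that the weak modes are exactly the minimizers.

Conversely, let $\hat u$ be a weak mode. The sets
\[
\{z:\mu(B_\delta(z))\le2\mu(B_\delta(\hat u))\text{ for all }\delta<1/N\},\qquad N\ge1,
\]
cover $X$. They are closed, since $z\mapsto\mu(B_\delta(z))$ is lower semicontinuous. By Baire's theorem, one of them contains a neighbourhood of some $v\in B^s_1$. With $z_\delta$ from iii), we get $J_\delta(\hat u)\le J_\delta(z_\delta)+\log2$ for small $\delta$. Thus $J_\delta(\hat u)$ stays bounded. By ii), $\hat u\in B^s_1$. Then $\Delta(\delta)$ stays bounded by i), and $(q_j)$ is bounded by iv).
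\end{proof}

\begin{proof}[Proof of corollary \ref{c:order}]
Assumption \ref{a:A} holds with $\omega_\ell=C\ell^{1/2-(a+s)/d}$. By \eqref{eq:q}, $q_j\le C2^{2j(1-(a+s)/d)}$ for all $j$. The reverse inequality, with another constant, holds for infinitely many $j$. Now apply theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABDH} S. Agapiou, M. Burger, M. Dashti and T. Helin. Sparsity-promoting and edge-preserving maximum a posteriori estimators in non-parametric Bayesian inverse problems. \emph{Inverse Problems} 34 (2018), 045002. arXiv:1705.03286.
\bibitem{AM} D. F. Andrews and C. L. Mallows. Scale mixtures of normal distributions. \emph{J. Roy. Statist. Soc. Ser. B} 36 (1974), 99--102.
\bibitem{AKLS1} B. Ayanbayev, I. Klebanov, H. C. Lie and T. J. Sullivan. $\Gamma$-convergence of Onsager--Machlup functionals. Part I: With applications to maximum a posteriori estimation in Bayesian inverse problems. \emph{Inverse Problems} 38 (2022). arXiv:2108.04597.
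\bibitem{AKLS2} B. Ayanbayev, I. Klebanov, H. C. Lie and T. J. Sullivan. $\Gamma$-convergence of Onsager--Machlup functionals. Part II: Infinite product measures on Banach spaces. \emph{Inverse Problems} 38 (2022). arXiv:2108.04598.
\bibitem{BB} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019), 2582--2588.
\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Bor} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974), 239--252.
\bibitem{CDLL} A. Chambolle, R. A. DeVore, N.-Y. Lee and B. J. Lucier. Nonlinear wavelet image processing: variational problems, compression, and noise removal through wavelet shrinkage. \emph{IEEE Trans. Image Process.} 7 (1998), 319--335.
\bibitem{CHKP} C. Clason, T. Helin, R. Kretschmann and P. Piiroinen. Generalized modes in Bayesian inverse problems. \emph{SIAM/ASA J. Uncertain. Quantif.} 7 (2019). arXiv:1806.00519.
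\bibitem{DLSV} M. Dashti, K. J. H. Law, A. M. Stuart and J. Voss. MAP estimators and their consistency in Bayesian nonparametric inverse problems. \emph{Inverse Problems} 29 (2013), 095017.
\bibitem{DFG} E. Dolera, S. Favaro and M. Giordano. On strong posterior contraction rates for Besov-Laplace priors in the white noise model. arXiv:2411.06981.
\bibitem{HB} T. Helin and M. Burger. Maximum a posteriori probability estimates in infinite-dimensional Bayesian inverse problems. \emph{Inverse Problems} 31 (2015), 085009.
\bibitem{KT} H. Kekkonen and A. Tataris. Random tree Besov priors: data-driven regularisation parameter selection. arXiv:2601.12957.
\bibitem{KLS} I. Klebanov, H. Lambley and T. J. Sullivan. Classification of small-ball modes and maximum a posteriori estimators in metric spaces. arXiv:2306.16278.
\bibitem{KW} I. Klebanov and P. Wacker. Maximum a posteriori estimators in $\ell^p$ are well-defined for diagonal Gaussian priors. \emph{Inverse Problems} 39 (2023). arXiv:2207.00640.
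\bibitem{Kr} R. Kretschmann. Are minimizers of the Onsager--Machlup functional strong posterior modes? \emph{SIAM/ASA J. Uncertain. Quantif.} 11 (2023). arXiv:2212.04275.
\bibitem{La} H. Lambley. Strong maximum a posteriori estimation in Banach spaces with Gaussian priors. \emph{Inverse Problems} 39 (2023), 125010.
\bibitem{LST} H. Lambley, T. J. Sullivan and S. Taylor. On the Onsager--Machlup functional of the infinite-dimensional angular central Gaussian distribution and related measures. arXiv:2611.04781.
\bibitem{LSS} M. Lassas, E. Saksman and S. Siltanen. Discretization-invariant Bayesian inversion and Besov space priors. \emph{Inverse Probl. Imaging} 3 (2009), 87--122.
\bibitem{LS} H. C. Lie and T. J. Sullivan. Equivalence of weak and strong modes of measures on topological vector spaces. \emph{Inverse Problems} 34 (2018), 115013.
\bibitem{Li} M. A. Lifshits. On the lower tail probabilities of some random series. \emph{Ann. Probab.} 25 (1997), 424--442.
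\bibitem{Na} F. Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.
\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\end{thebibliography}

\end{document}
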